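\documentclass{article}
\usepackage{amsmath}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{A sum rule for spin effects and saturation\\ in proton-proton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Coulomb-nuclear analysing power $A_N$ in elastic proton-proton scattering obeys a sum rule. If the strong interaction is spin independent, the integral of $\sqrt{-t}\,A_N\,d\sigma/dt$ equals $2\pi\alpha\kappa/m$ times the probability of an inelastic collision, averaged over impact parameter with a weight fixed by the proton form factors. In the eikonal representation, this holds for any complex profile function and to all orders in the Coulomb interaction. Unitarity then gives an optimal bound, which only the black disc reaches, and the integral tends to $34.1\ \mu$b\,GeV at high energy if and only if the profile saturates. We also obtain the $t$ dependence of the sum rule, the contribution of a hadronic spin flip, and a neutron-proton version in which that contribution cancels.
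\end{abstract}

\section{Introduction}
Pomeron exchange makes hadronic amplitudes grow with energy, and unitarity must eventually stop this growth at each impact parameter $b$. If a hard pomeron with an intercept near $1.45$ accompanies the soft one \cite{DL,CMSL}, the limit already matters in the TeV region.

We shall say that the profile function $\Gamma(s,b)$ is saturated where it reaches the black disc limit, $\Gamma=1$. There the probability of an inelastic collision,
\begin{equation}
G(s,b)=1-|1-\Gamma(s,b)|^2,
\end{equation}
is equal to one. Unitarity also allows reflective scattering \cite{TT}, in which $\Gamma\to2$ and $G\to0$ at the centre. It is difficult to extract $G$ from the differential cross section, because the result depends on the assumed $t$ dependence of the phase of the amplitude \cite{phase}.

Selyugin and Cudell \cite{SC} proposed to look for saturation in the analysing power produced by Coulomb-nuclear interference (CNI) \cite{CNI}. They computed the height and position of its maximum for a two-pomeron profile without hadronic spin flip, and found that saturation changes their energy dependence. To leading order, however, these two numbers depend on the profile only through $\sigma_{\rm tot}$ and the ratio $\rho$ of the real to the imaginary part at $t=0$ \cite{BKLST}. They can therefore signal saturation only within a model.

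The theory has since been refined. Kopeliovich, Krelina and Potashnikova \cite{KKP} showed that the magnetic amplitude has important absorptive corrections. Poblaguev evaluated these analytically for exponential amplitudes \cite{P22}, and numerically to all orders in the Coulomb interaction \cite{P25,P26a,P26b}. All these calculations start from a chosen profile. Unitarity has been used to limit the hadronic spin flip \cite{BKLST,BB}, but we know of no model-independent relation between $A_N$ and $G$.

Here we derive such a relation. With the absorptive corrections included, and with no hadronic spin flip, it reads
\begin{equation}
M(s)\equiv\int_{-\infty}^0 dt\,\sqrt{-t}\,A_N\frac{d\sigma}{dt}
=\frac{2\pi\alpha\kappa}{m}\int d^2b\;w(b)\,G(s,b). \label{main}
\end{equation}
Here $m$ and $\kappa=1.793$ are the mass and anomalous magnetic moment of the proton, and $w$ is a known density of unit integral. The phase of the amplitude does not have to be known, and Eq.~(\ref{main}) gives a necessary and sufficient test of saturation.

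The idea of writing a mean transverse momentum as an integral over impact parameter has been used for the Sivers asymmetry \cite{Bur} and for the force exerted by a magnetic flux line \cite{AB}. In the present case the long range of the photon adds a surface term, which fixes the value of $M$ in the black disc limit.

\section{The analysing power in impact-parameter space}
We take the beam along $z$, put $q=\sqrt{-t}$, and define
\begin{equation}
\tilde f(\vec q)=\frac1{2\pi}\int d^2b\,e^{-i\vec q\cdot\vec b}f(\vec b).
\end{equation}
At high energy, elastic scattering is described by a matrix $\cS(\vec b)$ acting on the two spins, and the amplitude at $q\ne0$ is $-i\tilde\cS$. The transform is taken in the sense of distributions, so no photon mass is needed. With $\langle X\rangle=\frac14{\rm Tr}\,X$, the observables are
\begin{equation}
\frac{d\sigma}{dt}=\pi\langle\tilde\cS^\dagger\tilde\cS\rangle,\qquad
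\frac{q_x}{q}A_N\frac{d\sigma}{dt}=\pi\langle\sigma_{1y}\tilde\cS^\dagger\tilde\cS\rangle. \label{obs}
\end{equation}

The Dirac and Pauli form factors, normalised to $F_1(0)=F_2(0)=1$, define two densities,
\begin{equation}
w_c(b)=\int\frac{d^2q}{(2\pi)^2}\,e^{i\vec q\cdot\vec b}F_1^2,\qquad
w(b)=\int\frac{d^2q}{(2\pi)^2}\,e^{i\vec q\cdot\vec b}F_1F_2 .
\end{equation}
We call $W_c(b)$ and $W(b)$ their integrals over the disc of radius $b$, so that $W'=2\pi bw$ and $W(\infty)=1$. The couplings are $\eta=\alpha$ and $\mu=\alpha\kappa/m$. The Coulomb eikonal satisfies $\chi'=2\eta W_c/b$, and we fix its unobservable constant by $\chi-2\eta\ln b\to0$ at large $b$.

Let $S=1-\Gamma$, let $\Gamma_5(b)$ be the hadronic spin-flip profile, and put $N_j(\vec b)=(\sigma_{jy}b_x-\sigma_{jx}b_y)/b$. We make the following assumptions:\\
$\bullet$ the strong and electromagnetic eikonals add;\\
$\bullet$ $\cS$ is kept to first order in the spin-dependent couplings, so that the helicity amplitudes obey $\phi_1=\phi_3$ and $\phi_2=\phi_4=0$ (we return to this in Sec.~\ref{other});\\
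$\bullet$ $\Gamma$ and $\Gamma_5N_j$ are Lipschitz functions of $\vec b$ which fall exponentially, together with their gradients;\\
$\bullet$ $w$ and $w_c$ are continuously differentiable and fall exponentially.

The first two give the representation used in \cite{KKP,P22,P26b}:
\begin{equation}
\cS=u+c\,(N_1+N_2),\qquad u=e^{i\chi}S,\qquad
c=-i\mu\frac{W}{b}\,u-e^{i\chi}\Gamma_5 . \label{eik}
\end{equation}
The factor $S$ in the first term of $c$ is the absorptive correction. The complex functions $\Gamma$ and $\Gamma_5$ are otherwise arbitrary, and ``exact'' will mean exact within this representation. For a spinless nucleus, one drops $N_2$, replaces $\alpha$ by $Z\alpha$, and replaces one factor $F_1$ by the nuclear form factor.

\subsection{The sum rule}\label{sum}
Integration of (\ref{obs}) over the azimuth gives
\begin{equation}
M[\cS]=2\int_{q\neq0} d^2q\;q_x\,\langle\sigma_{1y}\tilde\cS^\dagger\tilde\cS\rangle .
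\end{equation}
For a rapidly falling $\cS$, Parseval's theorem would equate this to
\begin{equation}
P[\cS]=2\lim_{L\to\infty}\int_{b<L}d^2b\;\Im\langle\sigma_{1y}\cS^\dagger\partial_x\cS\rangle . \label{P}
\end{equation}
Our $\cS$ does not fall, so we must compute $M-P$. For later use, we allow the two particles to have different couplings $\mu_j$ and different spin-flip terms $c_j$.

Let $g(b)$ be a smooth function which vanishes near the origin and equals $(b^{2i\eta}-1)/(2i\eta)$ for $b\ge1$, or $\ln b$ if $\eta=0$. We write
\begin{equation}
\cS=\cS_0+\cR,\qquad \cS_0=1+2i\eta g-ig'\,(\mu_1N_1+\mu_2N_2).
\end{equation}
The matrix $\cS_0$ contains the long-range part of (\ref{eik}). We shall use only that $\cR$ is Lipschitz and that $\cR$ and $\nabla\cR$ are $O(b^{-2})$.

Let us first show that $M-P$ does not depend on $\cR$. The terms quadratic in $\cR$ agree by Parseval's theorem. The terms linear in $\cR$ are, in $M$ and $P$ respectively,
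\begin{equation}
4\Re\int d^2q\,\langle\sigma_{1y}\tilde\cR^\dagger q_x\tilde\cS_0\rangle
\quad\mbox{and}\quad
4\Im\int d^2b\,\langle\sigma_{1y}\cR^\dagger\partial_x\cS_0\rangle . \label{cross}
\end{equation}
The second form follows from an integration by parts, whose boundary term is $O(1/L)$.

To compare the two, we use a smooth dyadic partition of unity to write $\partial_x\cS_0=\sum_{k\ge0}f_k$. Each $f_k$ is supported in $b\le2^{k+1}$, and its $n$th derivatives are $O(2^{-k(n+1)})$. Hence $|\tilde f_k|\le C\,2^k(1+2^kq)^{-2}$, and the $L^{4/3}$ norm of $\tilde f_k$ is $O(2^{-k/2})$. Since $\cR\in L^{4/3}$, the Hausdorff--Young inequality gives $\tilde\cR\in L^4$. We can now apply Parseval's theorem to each $f_k$ and sum over $k$. The sum converges absolutely in $q$ space by H\"older's inequality, and in $b$ space because the integrand is $O(b^{-3})$. So the two expressions (\ref{cross}) are equal.

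It remains to evaluate $M$ and $P$ for $\cS_0$. As $g'N_j=(\sigma_{jy}\partial_x-\sigma_{jx}\partial_y)g$, we have for $q\ne0$
\begin{equation}
\tilde\cS_0=\tilde g\,\big[\,2i\eta+q\mu_1N_1(\vec q)+q\mu_2N_2(\vec q)\,\big].
\end{equation}
The flip and non-flip amplitudes thus share a common Coulomb factor, as was found for equal form factors in \cite{P26a}. The product $\tilde\cS_0^\dagger\tilde\cS_0$ contains only $1$ and $N_1N_2$, so the integrand of $M[\cS_0]$ vanishes. With the estimates above, this also shows that $M[\cS]$ converges absolutely.

For any matrix $u+c_1N_1+c_2N_2$ with radial coefficients, the trace in (\ref{P}) is $u^*\partial_x(c_1\cos\varphi)+c_1^*\cos\varphi\,\partial_xu$, where $\varphi$ is the azimuth of $\vec b$. Averaging over $\varphi$ and integrating by parts, we find
\begin{eqnarray}
P&=&\lim_{L\to\infty}\int_{b<L}d^2b\;\Im\Big[u^*\frac{(bc_1)'}{b}+c_1^*u'\Big]\nonumber\\
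&=&-2\pi\mu_1+2\int d^2b\;\Im(c_1^*u'), \label{Prad}
\end{eqnarray}
provided that $b\,u^*c_1\to-i\mu_1$, which is true for both $\cS$ and $\cS_0$. For $\cS_0$, the product $c_1^*u'=-2\eta\mu_1|g'|^2$ is real, so $P[\cS_0]=-2\pi\mu_1$. We conclude that
\begin{equation}
M[\cS]=P[\cS]+2\pi\mu_1 . \label{MP}
\end{equation}

Equations (\ref{Prad}) and (\ref{MP}) give $M=2\int d^2b\,\Im(c^*u')$. The Coulomb phase cancels in the contribution of the magnetic term of $c$:
\begin{equation}
2\mu\int d^2b\,\frac Wb\Re(u^*u')=-2\pi\mu\int_0^\infty db\,WG'=2\pi\mu\int d^2b\,wG .
\end{equation}
Adding the hadronic term, we obtain the sum rule
\begin{eqnarray}
M&=&2\pi\mu\int d^2b\;w\,G+H, \label{rule}\\
H&=&-2\int d^2b\,\big[\Im(\Gamma_5^*S')+\chi'\Re(\Gamma_5^*S)\big]. \label{H}
\end{eqnarray}
For $\Gamma_5=0$ this is Eq.~(\ref{main}). Unitarity has not been used.

Note that the integrand of $M$ contains all orders of $\alpha$, whereas the result is linear in $\alpha$. This remains true for a heavy nucleus, where $Z\alpha$ is not small, and it provides an exact check of numerical calculations such as \cite{P25,P26b}.

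\subsection{Unitarity and the black disc limit}
In this subsection and the next, we take $\Gamma_5=0$, as in the calculation of \cite{SC}, and impose unitarity, $0\le G\le1$. It is convenient to normalise the measured integral as
\begin{equation}
\Sigma(s)=\frac{M(s)}{2\pi\mu},\qquad 2\pi\mu=0.0876\ {\rm GeV}^{-1}=34.1\ \mu{\rm b\,GeV}.
\end{equation}

We shall need $w$ to be positive and strictly decreasing. This is the case for the usual dipole Sachs form factors, which give
\begin{equation}
F_1F_2=\frac{\xi\,(1+q^2/\Lambda^2)+1-\xi}{(1+q^2/4m^2)^2\,(1+q^2/\Lambda^2)^4},\qquad
\xi=\frac{(1+\kappa)\Lambda^2}{4m^2}\approx0.56, \label{dip}
\end{equation}
with $\Lambda^2=0.71$\,GeV$^2$. Indeed, (\ref{dip}) is a convex combination of products of simple poles, each of which transforms into a positive, strictly decreasing Bessel function $K_0$. Convolution preserves these properties. To see this, write each factor as a superposition of uniform discs: the overlap of two discs never increases with their separation, and it decreases strictly while their edges cross. The same representation shows that $1-W=O(e^{-\lambda b})$ for every $\lambda<\Lambda$.

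Let us define $R$ by $\sigma_{\rm in}=\int d^2b\,G=\pi R^2$. The function $\theta(R-b)-G$ has zero integral. It is non-negative for $b<R$ and non-positive for $b>R$, as is $w(b)-w(R)$. The sum rule therefore gives
\begin{equation}
W(R)-\Sigma=\int d^2b\;|w(b)-w(R)|\;|\theta(R-b)-G(b)| . \label{dist}
\end{equation}
The left-hand side is measurable, and the right-hand side is a weighted distance between $G$ and the black disc.

If the profile is saturated for $b<b_s$, where $b_s$ may be zero, we also have $\Sigma\ge W(b_s)$. Hence, at every energy,
\begin{equation}
W(b_s)\le\Sigma\le W\big(\sqrt{\sigma_{\rm in}/\pi}\big)<1 . \label{bound}
\end{equation}
Neither of the first two inequalities can be improved for given $b_s$ and $\sigma_{\rm in}$. The lower bound is approached by placing the remaining absorption on a distant ring. The upper bound is approached by a black disc with a steep edge, and (\ref{dist}) shows that equality requires $G=\theta(R-b)$.

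A measurement of $\Sigma$ thus limits the saturation radius from above. It also limits the blackness from below. If $G\le\gamma$ everywhere, the same comparison with $\gamma\,\theta(R/\sqrt\gamma-b)$ gives the optimal bound
\begin{equation}
\Sigma\le\gamma\,W(R/\sqrt\gamma). \label{grey}
\end{equation}
The right-hand side is $\sigma_{\rm in}$ times the mean of $w$ over a disc of radius $R/\sqrt\gamma$, so it increases with $\gamma$. Hence $\max_bG$ is at least the value of $\gamma$ for which (\ref{grey}) is an equality.

Finally, $1-\Sigma=\int d^2b\,w|S|^2$ implies, for any radius $a$,
\begin{equation}
w(a)\int_{b<a}d^2b\,|1-\Gamma|^2\;\le\;1-\Sigma\;\le\;w(0)\int_{b<a}d^2b\,|1-\Gamma|^2+1-W(a). \label{iff}
\end{equation}
We let $s\to\infty$ and then $a\to\infty$, and find that {\em $\Sigma(s)\to1$ if and only if $\Gamma\to1$ in mean square on every fixed disc}. The same argument applied to $G$ shows that $\Sigma\to0$ for reflective scattering.

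The CNI maximum cannot make this distinction. A black disc of radius $R$ and a reflecting disc ($\Gamma=2$) of radius $R/\sqrt2$ have the same $\sigma_{\rm tot}$ and $\rho$, and hence the same maximum at leading order. As their edges become sharp, $\Sigma$ tends to $W(R)$ for the first and to zero for the second.

\subsection{The $t$ dependence and the phase}
Let us now see how the sum rule is distributed in $t$. We write
\begin{equation}
\tilde\cS=\tilde u-\frac{\mu K}{q}(N_1+N_2),\qquad K(q)=q\int_0^\infty db\,W u\,J_1(qb),
\end{equation}
where $K$ is the form factor $F_1F_2$ corrected for absorption and Coulomb rescattering. Then
\begin{equation}
\frac{d\sigma}{dt}=\pi|\tilde u|^2+\frac{2\pi\mu^2}{q^2}|K|^2,\qquad
qA_N\frac{d\sigma}{dt}=-2\pi\mu\Re(\tilde u^*K). \label{tdep}
\end{equation}
The standard Hankel transform of $b^{2i\eta}$ gives
\begin{equation}
K(q)=e^{2i\delta_0}(2/q)^{2i\eta}+q\int_0^\infty db\,(Wu-b^{2i\eta})J_1(qb), \label{small}
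\end{equation}
with $\delta_0=\arg[(i\eta)!]$. The last integrand falls exponentially. Hence the second term is real analytic and $O(q^2)$, and $K$ is real analytic for $q>0$.

The vector field $Wu\,\vec b/b^2$ has the transform $-iK\vec q/q^2$. Taking its scalar product with $\vec b$, and then its divergence, we get
\begin{equation}
\widetilde{Wu}=\frac{K'}{q},\qquad K=\widetilde{(Wu)'/b}. \label{gauss}
\end{equation}
The second relation and $|S|\le1$ bound the $L^2$ norm of $K$ over the plane:
\begin{equation}
\|K\|\le2\pi\|w\|+\|W\chi'/b\|+\|\Gamma'\|\,\sup_b\,(W/b).
\end{equation}
Here $\|\Gamma'\|^2$ is the integral of $|t|$ times the purely hadronic $d\sigma/dt$, so this bound does not involve the phase.

Let $\Sigma(q)$ be the part of $\Sigma$ that comes from $|t|>q^2$. By (\ref{tdep}) and the Cauchy--Schwarz inequality,
\begin{equation}
\Sigma(q)=-2\Re\int_q^\infty k\,dk\,\tilde u^*K,\qquad
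|\Sigma(q)|\le\frac{\|K\|}{\pi}\sqrt{\sigma_{\rm el}(|t|>q^2)} . \label{tail}
\end{equation}
Unpolarised cross sections therefore bound the error made by stopping the measurement of $A_N$ at a finite $|t|$.

Next, put $E=(1-W)u$, so that $q\tilde u=K'+q\tilde E$ by (\ref{gauss}). Since $K$ is square integrable, it tends to zero along some sequence $q\to\infty$, and (\ref{tail}) becomes
\begin{equation}
\Sigma(q)=|K(q)|^2-2\Re\int_q^\infty k\,dk\,\tilde E^*K . \label{run}
\end{equation}
The last term is at most $\|E\|\,\|K\|/\pi$ in modulus, for all $q$. For a saturated profile, $\|E\|^2\le\int_{b>b_s}d^2b\,(1-W)^2$, which is exponentially small in $b_s$. Up to this error, saturation makes $\sqrt{-t}\,A_N\,d\sigma/dt$ the derivative with respect to $t$ of $2\pi\mu|K|^2$. In particular, every tail $\Sigma(q)$ is then non-negative.

As a check, consider point charges and a sharp black disc, at lowest order in $\alpha$. Direct integration gives $\tilde u=-RJ_1(qR)/q$ and $K=J_0(qR)$. Thus
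\begin{equation}
\Sigma(q)=2\int_{qR}^\infty dx\,J_0(x)J_1(x)=J_0^2(qR),
\end{equation}
which agrees with (\ref{run}) and gives $\Sigma=1$ for every $R$.

In the idealised case where $w$ vanishes outside the saturated region, $E=0$, and the two observables determine the whole amplitude. We then have $|K|^2=\Sigma(q)$ and $K'=q\tilde u$. The quantity $Q=\Im(K^*K')$ obeys $Q^2=|K|^2|K'|^2-[\Re(K^*K')]^2$, that is,
\begin{equation}
Q^2=\Sigma(q)\Big[\frac{q^2}{\pi}\frac{d\sigma}{dt}-2\mu^2\Sigma(q)\Big]-\frac14\Sigma'(q)^2 .
\end{equation}
As $Q$ is real analytic, this fixes it up to one overall sign. Equation (\ref{small}) gives $Q=-2\eta/q+O(q)$, which fixes that sign. The derivative of the phase of $K$ is $Q/\Sigma(q)$, so
\begin{equation}
K(q)=\sqrt{\Sigma(q)}\;e^{2i\delta_0}\Big(\frac2q\Big)^{2i\eta}
\exp\Big[i\int_0^q dk\,\Big(\frac{Q(k)}{\Sigma(k)}+\frac{2\eta}{k}\Big)\Big]. \label{inv}
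\end{equation}
If $K$ has a zero, $Q/\Sigma=\Im(K'/K)$ is regular there, and one takes the analytic branch of the square root. Finally, $\tilde u=K'/q$ fixes the transform of the integrable function $u-b^{2i\eta}$, and hence $\Gamma=1-e^{-i\chi}u$. For $E\ne0$ we have proved (\ref{run}), but we have no error estimate for (\ref{inv}).

\subsection{The other spin amplitudes}\label{other}
Let us first restore the electromagnetic double-flip amplitudes and multiple magnetic exchange, keeping $\Gamma_5=0$. We replace (\ref{eik}) by
\begin{equation}
\cS=u\,e^{iY},\qquad Y=-\mu\frac Wb(N_1+N_2)+Y_2 .
\end{equation}
The dipole-dipole eikonal $Y_2$ is of order $\alpha$. It is a real combination of products of the transverse components of $\vec\sigma_1$ and $\vec\sigma_2$, and it is $O(b^{-2})$ together with its gradient. Hence $\cR$ satisfies the conditions of Sec.~\ref{sum}, and (\ref{MP}) still holds. The integrand of (\ref{P}) is now
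\begin{equation}
|S|^2\int_0^1d\lambda\,\langle\sigma_{1y}\,e^{-i\lambda Y}(\partial_xY)\,e^{i\lambda Y}\rangle .
\end{equation}
We expand the trace in $\lambda$. The constant term has the azimuthal average $-\pi\mu w$. The linear term is proportional to $\langle\sigma_{1y}[Y,\partial_xY]\rangle$, which vanishes because $Y$ does not contain $\sigma_{1z}$. The remainder is at most $2\lambda^2|Y|^2|\partial_xY|$, where $|\cdot|$ is the operator norm. Therefore
\begin{equation}
\Big|M-2\pi\mu\int d^2b\,wG\Big|\le\frac43\int d^2b\,|S|^2\,|Y|^2\,|\partial_xY| .
\end{equation}
With all five helicity amplitudes present, $\Sigma$ changes only by $O(\alpha^2)$, uniformly for $|S|\le1$. The correction vanishes as $b_s\to\infty$, so the limit $2\pi\mu$ is unchanged.

Let us now consider a hadronic spin flip. The usual assumption of equal slopes corresponds to $\Gamma_5=\tau S'/m$, where the constant $\tau$ is related to the parameter of \cite{BKLST} by $r_5=(i+\rho)\tau$. We insert this in (\ref{H}), use $2\Re(S^*S')=-G'$, and integrate by parts with $\nabla^2\chi=4\pi\alpha w_c$. The result is
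\begin{eqnarray}
M&=&\frac{2\pi\alpha}{m}\int d^2b\,(\kappa w-2w_c\Re\tau)\,G\nonumber\\
&&+\,\frac{2\Im\tau}{m}\int d^2b\,\big[\,|S'|^2+\chi'\Im(S^*S')\big]. \label{tau}
\end{eqnarray}
If the flip and non-flip amplitudes have the same phase, as for a single Regge pole, $\tau$ is real. Then $M$ still measures an average of $G$, and $\Sigma$ changes by at most $2|\tau|/\kappa$. A phase difference is more serious, because the second line of (\ref{tau}) is not suppressed by $\alpha$.

The hadronic term can be removed, for any $\Gamma_5$, in neutron-proton scattering. There $\eta=0$ and $\chi$ has short range. The densities $\mu w$ for the two spins become $v_n$ and $v_p$, the transforms of $(\alpha\kappa_n/m)F_2^nF_1^p$ and $(\alpha\kappa_p/m)F_2^pF_1^n$, and $\mu_j$ is the integral of $v_j$. The derivation of Sec.~\ref{sum} applies to each spin. Charge symmetry gives the same $\Gamma_5$ to both, so $H$ cancels in the difference of the two analysing powers, defined with the same normal:
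\begin{equation}
\int_{-\infty}^0 dt\,\sqrt{-t}\,\big(A_N^{n}-A_N^{p}\big)\frac{d\sigma}{dt}
=2\pi\int d^2b\,(v_n-v_p)\,G . \label{np}
\end{equation}

The products of $\Gamma_5$ with the magnetic eikonal, omitted from (\ref{eik}), are proportional to $(N_1+N_2)N_j=1+N_1N_2$. They are symmetric in the two spins, so they affect (\ref{np}) only at order $\alpha^2$, even if $\Gamma_5$ is large. We still have $0\le G\le1$, because $S$ is an eigenvalue of the strong matrix $S-\Gamma_5(N_1+N_2)$. Under saturation, (\ref{np}) tends to $2\pi\alpha\kappa_n/m$. In the approximation $F_1^n=0$, $F_2^n=F_2^p$, the weight is proportional to $w$, and the test (\ref{iff}) applies in both directions.

\subsection{The two-pomeron model}
We return to $pp$ scattering with $\Gamma_5=0$. Before saturation is imposed, the profile of \cite{SC} is a sum of six Gaussians, three for each pomeron:
\begin{equation}
\Gamma=\sum_jh_j\,e^{-b^2/r_j^2},\qquad h_j\propto\frac{s^{\epsilon}}{r_j^2},\qquad r_j^2=4(d_j+\alpha'\ln s).
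\end{equation}
Here $s$ is in GeV$^2$ and carries the phase $e^{-i\pi/2}$, and the $d_j$ and the constants of proportionality are positive. The soft pomeron has $\epsilon_1=0.073$ and $\alpha_1'=0.3$\,GeV$^{-2}$, and the hard one has $\epsilon_2=0.45$ and $\alpha_2'=0.1$\,GeV$^{-2}$. With $\ell(z)=\int d^2b\,w\,e^{-zb^2}$, the sum rule gives, to all orders in the Coulomb interaction,
\begin{equation}
\Sigma=2\Re\sum_jh_j\,\ell(r_j^{-2})-\sum_{j,k}h_jh_k^*\,\ell\big(r_j^{-2}+(r_k^{-2})^*\big). \label{closed}
\end{equation}

We can now compare the three cases studied in \cite{SC}. In the first, $\Gamma=1$ for $b<b_s$ and $|\Gamma|\le1$ elsewhere. The radius at which the unsaturated profile has modulus one is set by the hard pomeron, and $b_s\simeq2\sqrt{\epsilon_2\alpha_2'}\,\ln s$. Whatever the matching at the edge, we have $0\le1-\Sigma\le4[1-W(b_s)]$. For the form factors (\ref{dip}), this means
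\begin{equation}
\Sigma=1-O(s^{-\nu})\qquad\mbox{for every }\ \nu<2\Lambda\sqrt{\epsilon_2\alpha_2'}\approx0.36 .
\end{equation}

In the second case, both pomerons grow freely. The ratio $\Gamma(s,b)/\Gamma(s,0)$ is bounded and tends to one at each $b$, so dominated convergence gives
\begin{equation}
\Sigma\simeq-|\Gamma(s,0)|^2\propto-\frac{s^{2\epsilon_2}}{\ln^2s}.
\end{equation}
The third case, with the soft pomeron alone, is the same with $\epsilon_1$ in place of $\epsilon_2$. Without saturation, the integral of $A_N$ therefore changes sign and diverges, which signals the violation of unitarity.

To indicate the size of the effect at the LHC, we take one real Gaussian, $\Gamma=\Gamma_0e^{-b^2/2B}$ with $\Gamma_0=\sigma_{\rm tot}/4\pi B$. We also approximate $F_1F_2$ by $e^{-B_eq^2/2}$, where $B_e=10.8$\,GeV$^{-2}$ reproduces the slope of (\ref{dip}). Then $\ell(z)=1/(1+2B_ez)$, and (\ref{closed}) becomes
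\begin{equation}
\Sigma=\frac{2\Gamma_0B}{B+B_e}-\frac{\Gamma_0^2B}{B+2B_e}. \label{est}
\end{equation}
At 13\,TeV, $\sigma_{\rm tot}=110.6$\,mb, $\sigma_{\rm in}=79.5$\,mb and $B=20.4$\,GeV$^{-2}$ \cite{TOTEM}. These values give $\Gamma_0\approx1.11$ and $\Sigma\approx0.85$, against an upper bound (\ref{bound}) of about $0.95$.

For this profile, the second line of (\ref{tau}) would add $\Gamma_0^2\Im\tau/(\alpha\kappa)\approx94\Im\tau$ to $\Sigma$. A test at the 10\% level in $pp$ scattering alone thus requires $\Im\tau$ to be known to about $10^{-3}$. This is a real restriction, since $|r_5|$ is of order $0.02$ at fixed-target energies \cite{P22}.

The absorptive correction is essential to the sum rule. The conventional CNI formula, used in \cite{SC,BKLST}, has $K=F_1F_2$ and $\tilde u=-\tilde\Gamma$ at lowest order in $\alpha$. By (\ref{tail}) and Parseval's theorem, it gives $\Sigma=2\int d^2b\,w\Re\Gamma$, which is the first term of (\ref{est}). This is about $1.45$ at 13\,TeV, and it tends to $2$ under saturation. If that formula is extended over the diffraction cone, it exceeds the unitarity bound (\ref{bound}) already at the LHC.

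\section{Conclusion}
The effect of saturation on the Coulomb-nuclear analysing power can be stated without a model for the profile function. For a spin-independent strong interaction, the integral of $\sqrt{-t}\,A_N\,d\sigma/dt$ measures the probability of an inelastic collision in the region where the two protons overlap. Together with $\sigma_{\rm in}$, it gives the distance to the black disc at each energy. It tends to $2\pi\alpha\kappa/m$ if and only if the profile saturates. It tends to zero for reflective scattering, and becomes negative for unsaturated simple poles.

These results rest on the eikonal representation. Their use requires $A_N$ across the diffraction cone, where it is much smaller than at the CNI maximum. In $pp$ scattering one must also control the part of the hadronic spin flip that is out of phase with the non-flip amplitude. In $np$ scattering, the hadronic single-flip term cancels in the difference of the two analysing powers.

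\end{document}
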